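\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Gt}{\mathrm{G_2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\vol}{\mathit{vol}}
\newcommand{\bO}{\bar\Omega}
\newcommand{\bT}{\bar\Theta}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tQ}{\widetilde Q}

\newenvironment{rem}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:}}{\hfill$\blacksquare$\end{trivlist}}
\newenvironment{thm*}{\begin{trivlist}\item[]{\bf Theorem.}\it}{\end{trivlist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{The heat flow for $\Gt$--forms by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
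We give a short proof of the theorems of Wei{\ss} and Witt on the Dirichlet energy flow of positive $3$--forms on a closed seven--manifold: the flow has a unique short--time solution, and near a torsion--free form it exists for all times and converges. Uniqueness comes from semiconvexity of the energy and requires no gauge fixing. Stability comes from one coercivity estimate for the torsion and requires no information on the moduli space.

\bigskip

\textsc{MSC 2020:} 53E99 (35K59, 53C25, 53C29)

\smallskip

\textsc{Keywords:} $\Gt$--structures, gradient flows, uniqueness, stability

\section{Introduction}
A positive $3$--form $\Omega$ on an oriented $7$--manifold $M$ determines a metric $g_\Omega$ and a $4$--form $\Theta(\Omega)=\star_\Omega\Omega$. It is called {\em torsion--free} if
\[
d\Omega=0,\quad d\Theta(\Omega)=0,
\]
and then the holonomy of $g_\Omega$ lies in $\Gt$. To find such forms on a closed manifold, Wei{\ss} and Witt~\cite{ww} introduced the Dirichlet energy
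\[
\mc D(\Omega)=\frac12\int_M\big(|d\Omega|^2_{g_\Omega}+|d\Theta(\Omega)|^2_{g_\Omega}\big)\vol_\Omega
\]
and its negative $L^2$--gradient flow, the {\em Dirichlet energy flow}. The purpose of this note is to reprove their two main results. The first is well--posedness.

\begin{thm*}
Let $\Omega_0$ be a positive $3$--form on a closed, oriented $7$--manifold. Then the Dirichlet energy flow has a smooth solution starting at $\Omega_0$ on some interval $[0,T]$, $T>0$. Two smooth solutions starting at $\Omega_0$ agree as long as both exist.
\end{thm*}

Existence is obtained, as in~\cite{ww}, by DeTurck's trick~\cite{dt}; only the symbol computation is shorter here. For uniqueness, \cite{ww} solves a second parabolic equation for a family of diffeomorphisms, in the manner of the harmonic map heat flow. Later work on more general flows does the same~\cite{aww,dgk}; see~\cite{fflms} for the present state of the short--time theory. An alternative is Kotschwar's energy method~\cite{ko}, applied to the Laplacian flow in~\cite{lw1}, which estimates a prolonged system involving curvature. We observe that neither is necessary. The only second derivatives of $\Theta$ in the Hessian of $\mc D$ stand under an exterior derivative, and one integration by parts bounds the Hessian from below in $L^2$. The classical Gronwall argument for semiconvex gradient flows then applies to the difference of two solutions.

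\bigskip

The second result is stability. Its precise Sobolev version, which contains Theorem 8.1 of~\cite{ww}, is Theorem~\ref{stability} below.

\begin{thm*}
Let $\bO$ be a torsion--free form on a closed, oriented $7$--manifold. Every Dirichlet energy flow starting in a sufficiently small $C^\infty$--neighbourhood of $\bO$ exists for all times and converges in $C^\infty$ to a torsion--free form.
\end{thm*}

In~\cite{ww} convergence is asserted modulo diffeomorphisms. The proof there, on which~\cite{ww2} also relies, first constructs a smooth slice in the space of torsion--free forms. It then uses the inverse function theorem in parabolic Sobolev spaces and perturbation theory for the linearised operators along the slice. Schiemanowski~\cite{sc} treats the related spinor flow, in the absence of Killing fields, by a {\L}ojasiewicz--Simon inequality. This again rests on a slice theorem and on smoothness of the critical set. A manifold of equilibria is also a hypothesis of the abstract principle of linearised stability~\cite{psz}. The stability theorems for the Laplacian flow~\cite{lw2,ll} concern a fixed cohomology class, where the gauged equilibrium is isolated.

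We do not study the set of equilibria at all. Let $N(\Omega)$ consist of $d\Omega$, $d\Theta(\Omega)$ and the gauge condition, and let $A$ be the linearisation of $N$ at $\bO$. To leading order the gauged flow is $\partial_t\Omega=-A^*N(\Omega)$. By Hodge theory we show that $N(\Omega)$ lies in the image of $A$ up to a relatively small error, whence
\[
\|N(\Omega)\|_{W^{1,2}}\leq C\|A^*N(\Omega)\|_{L^2}
\]
for all $\Omega$ which are $C^1$--close to $\bO$. Thus $N$ decays exponentially and the trajectory has finite length, as in the method of {\L}ojasiewicz and Simon~\cite{si}. The $\Gt$--identities behind this estimate are known, and their use to control the non--linear part of $\Theta$ is modelled on Joyce's deformation theory~\cite[Chapter 10]{jo}; compare also Goto~\cite{go}. We do not use the moduli theorems of these authors, nor any result of~\cite{ww}. The inputs are the basic facts of Section~\ref{g2}, linear elliptic theory, interpolation inequalities and local solvability of strongly parabolic systems.

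\section{$\mathbf{G_2}$--structures}\label{g2}
Throughout, $M$ is a closed, oriented $7$--manifold. A $3$--form is {\em positive} if at each point it equals
\[
e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}
\]
in some oriented coframe. Such forms are the sections of an open subbundle $\Lambda^3_+T^*M\subset\Lambda^3T^*M$. The metric $g_\Omega$, the volume form $\vol_\Omega$, the Hodge star $\star_\Omega$ and $\Theta=\Theta(\Omega)$ are smooth pointwise functions of $\Omega$, natural under orientation preserving diffeomorphisms. We have $\star_\Omega^2=1$, and $\delta_\Omega=(-1)^j\star_\Omega d\,\star_\Omega$ on $j$--forms. The $L^2$--product of $g_\Omega$ is written $\langle\cdot\,,\cdot\rangle_\Omega$, and $\llcorner$ is the interior product.

\bigskip

We use the following standard facts, see~\cite[Section 2]{br}, \cite[Chapter 10]{jo} and~\cite{hi}. There are orthogonal splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, with projections $[\,\cdot\,]_q$. The map $Y\mapsto Y\llcorner\Omega$ is an isomorphism from $TM$ onto $\Lambda^2_7$, and
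\begin{gather}
\beta\wedge\Omega=\star_\Omega(3[\beta]_7-\beta),\quad\beta\wedge\Theta=[\beta]_7\wedge\Theta\quad\mbox{for }\beta\in\Lambda^2,\label{two}\\
\Lambda^3_{27}=\{\chi\in\Lambda^3\,|\,\chi\wedge\Omega=0,\ \chi\wedge\Theta=0\}.\label{three}
\end{gather}
The derivatives of $\vol_\Omega$ and $\Theta$ in the direction of a $3$--form $v$ are
\begin{equation}\label{der}
\tfrac13v\wedge\Theta\quad\mbox{and}\quad\star_\Omega p_\Omega v,\qquad\mbox{where }p_\Omega v=\tfrac43[v]_1+[v]_7-[v]_{27}.
\end{equation}
Finally, a torsion--free $\Omega$ is parallel for $g_\Omega$~\cite{fg}. In this case the projections $[\,\cdot\,]_q$ are parallel and commute with the Hodge Laplacian~\cite[Theorem 3.5.3]{jo}, hence with its Green operator.

\bigskip

The two halves of the torsion are linked by a Bianchi type identity, cf.~\cite[Proposition 1]{br} and~\cite{ww2}.

\begin{lem}\label{bianchi}
Every positive form $\Omega$ and every vector field $Y$ satisfy
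\[
(Y\llcorner\Omega)\wedge d\Theta=(Y\llcorner d\Omega)\wedge\Theta.
\]
\end{lem}
\begin{prf}
The flow of $Y$ does not change $\int_M\vol_\Omega$. By~\eqref{der} and the formul{\ae} of Cartan and Stokes,
\[
0=\int_M\mc L_Y\Omega\wedge\Theta=\int_M(Y\llcorner d\Omega)\wedge\Theta-(Y\llcorner\Omega)\wedge d\Theta.
\]
Now replace $Y$ by $fY$ for an arbitrary function $f$.
\end{prf}

\section{The Dirichlet energy functional}
Put $\tau=(d\Omega,d\Theta)$ and $h=g_\Omega(\cdot\,,\cdot)\vol_\Omega$, so that $\mc D=\frac12\int_Mh(\tau,\tau)$. Since $\mc D(s\Omega)=s^{5/3}\mc D(\Omega)$ for $s>0$, the critical points of $\mc D$ are its zeros, that is, the torsion--free forms.

Let dots denote derivatives at $s=0$ along a line $\Omega+sv$. Then $\dot h$ is pointwise linear in $v$, while $\ddot h$ and $\ddot\Theta$ are pointwise quadratic in $v$. None of them involves derivatives of $v$. We have $\dot\tau=(dv,d\star_\Omega p_\Omega v)$, $\ddot\tau=(0,d\ddot\Theta)$ and
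\begin{align}
D_\Omega\mc D(v)&=\int_Mh(\tau,\dot\tau)+\tfrac12\dot h(\tau,\tau),\label{first}\\
D^2_\Omega\mc D(v,v)&=\int_Mh(\dot\tau,\dot\tau)+2\dot h(\tau,\dot\tau)+\tfrac12\ddot h(\tau,\tau)+h(\tau,\ddot\tau).\label{second}
\end{align}
The negative gradient $Q$ is defined by $\langle Q(\Omega),v\rangle_\Omega=-D_\Omega\mc D(v)$. By~\eqref{first},
\begin{equation}\label{Q}
Q(\Omega)=-\delta_\Omega d\Omega-p_\Omega\star_\Omega\delta_\Omega d\Theta+q_\Omega(\tau,\tau)
\end{equation}
with a bilinear map $q_\Omega$ which is a smooth pointwise function of $\Omega$. Like $\mc D$ and the $L^2$--product, $Q$ is natural under orientation preserving diffeomorphisms. The Dirichlet energy flow is the equation
\begin{equation}\label{flow}
\partial_t\Omega_t=Q(\Omega_t).
\end{equation}

\begin{prp}[Semiconvexity]\label{semiconvex}
Let $\mc B$ be a $C^2$--bounded set of positive forms with values in a compact subset of $\Lambda^3_+T^*M$. There is a constant $C$ such that
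\[
D^2_\Omega\mc D(v,v)\geq-C\|v\|^2_{L^2}
\]
for all $\Omega\in\mc B$ and all $3$--forms $v$.
\end{prp}
\begin{prf}
The second and third terms of the integrand in~\eqref{second} are bounded by $C|v||\dot\tau|+C|v|^2$. Hence the first three terms add up to at least $-C|v|^2$. The last term integrates to $\langle d\Theta,d\ddot\Theta\rangle_\Omega=\langle\delta_\Omega d\Theta,\ddot\Theta\rangle_\Omega$. Here $\delta_\Omega d\Theta$ is bounded and $|\ddot\Theta|\leq C|v|^2$.
\end{prf}

\section{Short--time existence}\label{existence}
Fix a positive form $\bO$ and put $\bT=\Theta(\bO)$. From now on the symbols $g$, $\nabla$, $\star$, $\delta$, $p$, $[\,\cdot\,]_q$, $\langle\cdot\,,\cdot\rangle$ and all adjoints refer to $\bO$. We write $\|\cdot\|$ for the $L^2$--norm and $\|f\|_m^2=\sum_{j\leq m}\|\nabla^jf\|^2$ for the square of the $W^{m,2}$--norm.

Define a vector field $X(\Omega)$ by
\[
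X(\Omega)\llcorner\bO=-3[\delta\Omega]_7.
\]
This is the vector field $-(\delta\Omega)\llcorner\bO$ used in~\cite{ww}. The {\em Dirichlet--DeTurck flow at} $\bO$ is
\begin{equation}\label{gauged}
\partial_t\tO_t=\tQ(\tO_t),\quad\mbox{where }\tQ(\Omega)=Q(\Omega)+\mc L_{X(\Omega)}\Omega.
\end{equation}
We combine torsion and gauge condition into the first order operator
\[
N(\Omega)=\big(d\Omega,\,d\Theta(\Omega),\,\sqrt3\,[\delta\Omega]_7\big)
\]
with values in $\Lambda^4\oplus\Lambda^5\oplus\Lambda^2_7$. Its linearisation $A$ at $\bO$ and the adjoint of $A$ are
\[
Av=\big(dv,\,d\star pv,\,\sqrt3\,[\delta v]_7\big),\quad A^*(\alpha_1,\alpha_2,\alpha_3)=\delta\alpha_1+p\star\delta\alpha_2+\sqrt3\,d\alpha_3.
\]
By~\eqref{Q} and Cartan's formula, $\tQ$ is quasilinear of second order, and its linearisation at $\bO$ is $-A^*A$ up to lower order terms.

\begin{lem}\label{symbol}
The symbol of $A$ is injective. Hence $A^*A$ is strongly elliptic.
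\end{lem}
\begin{prf}
Let $|\xi|=1$, and suppose that $\xi\wedge v$, $\xi\wedge\star pv$ and $[\xi\llcorner v]_7$ vanish. Then $v=\xi\wedge\beta$, where $\beta=\xi\llcorner v$ satisfies $[\beta]_7=0$ and $\xi\llcorner\beta=0$. By~\eqref{two}, $v\wedge\bO=-\xi\wedge\star\beta=0$ and $v\wedge\bT=0$. So $pv=-v$ by~\eqref{three}. Now $\xi\wedge\star v=0$, which means $\beta=0$.
\end{prf}

Recall the local existence theorem for parabolic systems, see~\cite[Chapter 4]{au} or~\cite[Chapter 15]{ta}. Consider an equation
\[
\partial_tu=a(x,u,\nabla u)\nabla^2u+b(x,u,\nabla u)
\]
with smooth coefficients for sections of a Riemannian vector bundle over $M$. Suppose that it is {\em strongly parabolic} at a smooth section $u_0$, that is, $g(a(x,u_0,\nabla u_0)(\xi,\xi)v,v)>0$ for all $\xi,v\neq0$. Then it has a unique smooth short--time solution starting at $u_0$.

\begin{cor}[Existence]\label{exist}
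For every positive form $\Omega_0$, equation~\eqref{flow} has a smooth solution starting at $\Omega_0$ on some interval $[0,T]$, $T>0$.
\end{cor}
\begin{prf}
Take $\bO=\Omega_0$. By Lemma~\ref{symbol}, \eqref{gauged} has a short--time solution $\tO_t$ starting at $\Omega_0$. Define
\begin{equation}\label{pullback}
\partial_t\varphi_t=-X(\tO_t)\circ\varphi_t,\quad\varphi_0=\mathrm{Id},\quad\Omega_t=\varphi_t^*\tO_t.
\end{equation}
Then $\partial_t\Omega_t=\varphi_t^*\big(\tQ(\tO_t)-\mc L_{X(\tO_t)}\tO_t\big)=\varphi_t^*Q(\tO_t)=Q(\Omega_t)$.
\end{prf}

\section{Uniqueness}
\begin{prp}[Uniqueness]\label{unique}
Smooth solutions $\Omega_t$ and $\Omega'_t$ of~\eqref{flow} on $[0,T]$ with $\Omega_0=\Omega_0'$ coincide.
\end{prp}
\begin{prf}
Let $t_0$ be the largest time up to which they agree, and suppose that $t_0<T$. Put $w=\Omega'-\Omega$. For $t$ in a short interval $[t_0,t_1]$ the forms $\Omega+sw$, $0\leq s\leq1$, make up a set $\mc B$ as in Proposition~\ref{semiconvex}. By the definition of $Q$,
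\[
\langle\partial_t\Omega',w\rangle_{\Omega'}-\langle\partial_t\Omega,w\rangle_\Omega=-\int_0^1D^2_{\Omega+sw}\mc D(w,w)\,ds\leq C\|w\|^2.
\]
The metrics of $\Omega$ and $\Omega'$ differ pointwise by $O(|w|)$, and $\partial_t\Omega$ and $\partial_t\Omega'$ are bounded. So the left hand side equals
\[
\langle\partial_tw,w\rangle_\Omega+O(\|w\|^2)=\tfrac12\tfrac d{dt}\langle w,w\rangle_\Omega+O(\|w\|^2).
\]
Thus $\frac d{dt}\langle w,w\rangle_\Omega\leq C\langle w,w\rangle_\Omega$. By Gronwall's lemma $w=0$ on $[t_0,t_1]$, a contradiction.
\end{prf}

Together with Corollary~\ref{exist} this proves the first theorem of the introduction.

\section{Coercivity of the torsion}
For the rest of the paper $\bO$ is torsion--free, hence parallel, and $N(\bO)=0$. We consider forms
\[
\Omega=\bO+u\quad\mbox{with}\quad\|u\|_{C^1}\leq\epsilon,
\]
and abbreviate $N=N(\Omega)$. The number $\epsilon\in(0,1]$ depends only on $\bO$. It is small enough for $\Omega$ to stay in a compact subset of $\Lambda^3_+T^*M$, and will be decreased finitely many times. The constants $C,c>0$ are independent of $u$ and remain valid when $\epsilon$ is decreased. Note that $|N|\leq C|\nabla u|$ and $\|\Theta-\bT\|_{C^1}\leq C\epsilon$.

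\begin{prp}[Coercivity]\label{coercive}
If $\epsilon$ is sufficiently small, then $\|N\|_1\leq C\|A^*N\|$.
\end{prp}
\begin{prf}
Let $E=\Theta-\bT-\star pu$ be the non--linear part of $\Theta$ and put $\gamma=\star dE$. Then
\[
N=Au+(0,dE,0).
\]

{\em Step 1: $[\gamma]_7$ is small compared with $N$.} Linearising Lemma~\ref{bianchi} at $\bO$ in the direction $u$ gives
\begin{equation}\label{linbianchi}
(Y\llcorner\bO)\wedge d\star pu=(Y\llcorner du)\wedge\bT.
\end{equation}
Subtracting this from Lemma~\ref{bianchi} for $\Omega$ itself leaves
\[
(Y\llcorner\bO)\wedge dE=(Y\llcorner d\Omega)\wedge(\Theta-\bT)-(Y\llcorner u)\wedge d\Theta.
\]
The left hand side is $g(Y\llcorner\bO,\gamma)\vol_{\bO}$, and the forms $Y\llcorner\bO$ fill out $\Lambda^2_7$. So $[\gamma]_7$ is a bilinear expression in $(u,\Theta-\bT)$ and $N$ with parallel coefficients, and
\begin{equation}\label{gamma7}
\|[\gamma]_7\|_1\leq C\epsilon\|N\|_1.
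\end{equation}

{\em Step 2: $N$ is almost in the image of $A$.} Let $G$ be the Green operator of the Hodge Laplacian and put $\eta=G\gamma$. Since $\gamma=-\delta\star E$ is coexact,
\[
d\star\eta=0,\quad\delta d\eta=\gamma,\quad[\eta]_7=G[\gamma]_7.
\]
As $\bO$ and $\bT$ are closed, \eqref{two} yields
\[
d\eta\wedge\bO=3\,d\star[\eta]_7,\quad d\eta\wedge\bT=d\big([\eta]_7\wedge\bT\big).
\]
The map $p+1$ vanishes on $\Lambda^3_{27}$. By~\eqref{three}, $(p+1)d\eta$ is therefore the image of these two forms under a parallel bundle map, so that
\begin{equation}\label{pplus}
\|(p+1)d\eta\|_2\leq C\|[\eta]_7\|_3\leq C\|[\gamma]_7\|_1.
\end{equation}
Moreover $-d\star d\eta=\star\delta d\eta=dE$, whence $d\star p\,d\eta=dE+d\star(p+1)d\eta$. For $w=u+d\eta$ we obtain
\[
Aw=N+r,\quad\mbox{where }r=\big(0,\,d\star(p+1)d\eta,\,\sqrt3\,[\gamma]_7\big).
\]
By~\eqref{gamma7} and~\eqref{pplus}, $\|r\|_1\leq C\epsilon\|N\|_1$.

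\medskip

{\em Step 3: Conclusion.} We may change $w$ by an element of $\ker A=\ker A^*A$ so that it is orthogonal to this kernel. Then $\|w\|_2\leq C\|A^*Aw\|$ because $A^*A$ is elliptic. Hence
\[
\|N\|_1\leq\|Aw\|_1+\|r\|_1\leq C\|A^*(N+r)\|+\|r\|_1\leq C\|A^*N\|+C\epsilon\|N\|_1.
\]
For small $\epsilon$ the last term is absorbed on the left.
\end{prf}

\begin{rem}
Step 1 cannot be omitted. By~\eqref{linbianchi}, the pair $(0,d(f\bT))$ is not of the form $(dv,d\star pv)$ unless $df=0$. So the linearised torsion does not map onto all pairs of exact forms, although this is asserted in the proof of~\cite[Lemma 7.1]{ww}.
\end{rem}

\section{Stability}
\begin{thm}[Stability]\label{stability}
Let $\bO$ be torsion--free and let $k>11/2$ be an integer. There are $\rho_0,C>0$ such that the following holds for every $\tO_0$ of class $W^{k,2}$ with $\|\tO_0-\bO\|_k<\rho_0$.
\begin{enumerate}
\item The Dirichlet--DeTurck flow at $\bO$ has a unique solution $\tO_t$ of class $C^0([0,\infty),W^{k,2})$ starting at $\tO_0$. It is smooth for $t>0$, and for $t\geq0$ if $\tO_0$ is smooth.
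\item For all $t\geq0$ we have $\|\tO_t-\bO\|_k\leq C\|\tO_0-\bO\|_k$.
\item As $t\to\infty$, $\tO_t$ converges exponentially in every $W^{m,2}$ to a smooth form $\tO_\infty$ with $N(\tO_\infty)=0$. In particular, $\tO_\infty$ is torsion--free.
\end{enumerate}
\end{thm}

The proof uses two a priori estimates. In both, $\tO_t=\bO+u_t$ is a smooth solution of~\eqref{gauged} on $[0,T)$ with $\|u_t\|_{C^1}\leq\epsilon$, and $N=N_t=N(\tO_t)$. The constants do not depend on $T$.

\begin{lem}[Decay]\label{decay}
If $\epsilon$ is sufficiently small, there is $\lambda>0$ such that
\[
\|N_s\|+\|u_t-u_s\|\leq Ce^{-\lambda s}\|u_0\|_1\quad\mbox{for }0\leq s\leq t<T.
\]
\end{lem}
\begin{prf}
We claim that for $\Omega=\bO+u$,
\begin{equation}\label{errors}
\tQ(\Omega)=-A^*N+S,\quad(D_\Omega N)^*N=A^*N+S',\quad\|S\|+\|S'\|\leq C\epsilon\|N\|_1.
\end{equation}
Indeed, replacing $\star_\Omega$, $\delta_\Omega$, $p_\Omega$ in~\eqref{Q} by $\star$, $\delta$, $p$ and dropping $q_\Omega(\tau,\tau)$ causes an error of size $O(|u||\nabla N|+|\nabla u||N|)$. Further, $\mc L_X\Omega=-3d[\delta\Omega]_7+\mc L_Xu$, and $\mc L_Xu$ is of the same size because $X$ is, up to a parallel isomorphism, the third component of $N$. Finally, $S'=(\star_\Omega p_\Omega-\star p)^*\delta d\Theta=O(|u||\nabla N|)$.

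By~\eqref{errors} and Proposition~\ref{coercive},
\[
\tfrac12\tfrac d{dt}\|N\|^2=\langle A^*N+S',-A^*N+S\rangle\leq-\|A^*N\|^2+C\epsilon\|N\|_1^2\leq-\lambda\|N\|_1^2
\]
for small $\epsilon$ and some $\lambda>0$. So $\|N_s\|\leq e^{-\lambda s}\|N_0\|\leq Ce^{-\lambda s}\|u_0\|_1$. As long as $N\neq0$, division by $\|N\|\leq\|N\|_1$ gives $\lambda\|N\|_1\leq-\frac d{dt}\|N\|$. Once $N$ vanishes it remains zero. Since $\|\partial_tu\|\leq C\|N\|_1$ by~\eqref{errors}, integration yields $\|u_t-u_s\|\leq C\|N_s\|$.
\end{prf}

The second estimate is the usual parabolic energy inequality. As $\bO$ is parallel, \eqref{gauged} has the form
\begin{equation}\label{quasi}
\partial_tu=a(u)\nabla^2u+b(u)(\nabla u,\nabla u),
\end{equation}
where $a$ and $b$ are induced by smooth $\Gt$--equivariant maps. By Lemma~\ref{symbol} we can fix $\epsilon$ so small that in addition $g(a(u)(\xi,\xi)v,v)\geq c|\xi|^2|v|^2$ whenever $|u|\leq\epsilon$. This inequality persists when $a(u)$ acts on the last factor of $(T^*M)^{\otimes j}\otimes\Lambda^3T^*M$. Since $a(u)$ is bounded in $C^1$, G\r arding's inequality gives
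\begin{equation}\label{garding}
\langle a(u)\nabla^2f,f\rangle\leq-c_j\|f\|_1^2+C_j\|f\|^2
\end{equation}
for sections $f$ of this bundle. We also use the Gagliardo--Nirenberg inequalities~\cite[Chapter 13, Section 3]{ta}
\begin{gather}
\big\|\,|\nabla^{i_1}f|\cdots|\nabla^{i_l}f|\,\big\|\leq C\|f\|_{C^0}^{l-1}\|f\|_m\quad\mbox{for }i_1+\ldots+i_l\leq m,\label{product}\\
\|f\|_m\leq C\|f\|^{1-m/n}\|f\|_n^{m/n}\quad\mbox{for }m<n.\label{interpol}
\end{gather}

\begin{lem}[Higher derivatives]\label{higher}
For every $m\geq1$ there are $c_m,C_m>0$ with
\[
\tfrac d{dt}\|u\|_m^2+c_m\|u\|_{m+1}^2\leq C_m\|u\|^2.
\]
\end{lem}
\begin{prf}
For $0\leq j\leq m$, differentiating~\eqref{quasi} gives $\partial_t\nabla^ju=a(u)\nabla^2(\nabla^ju)+F_j$. Here $F_j$ consists of curvature terms, bounded by $C\sum_{i\leq j}|\nabla^iu|$, and of terms bounded by constant multiples of the products in~\eqref{product} with $f=\nabla u$. As $|\nabla u|\leq1$, we get $\|F_j\|\leq C\|u\|_{m+1}$. Pair the equation with $\nabla^ju$, apply~\eqref{garding} and sum over $j$. The result is
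\[
\tfrac d{dt}\|u\|_m^2\leq-c\|u\|_{m+1}^2+C\|u\|_m\|u\|_{m+1}.
\]
Now use~\eqref{interpol} with $n=m+1$ and Young's inequality.
\end{prf}

\begin{prf} (of Theorem~\ref{stability}) Put $u_0=\tO_0-\bO$ and $\rho=\|u_0\|_k<\rho_0\leq1$. Recall that $W^{k,2}$ embeds into $C^2$.

\medskip

{\em Smooth initial conditions.} For small $\rho_0$ we have $\|u_0\|_{C^1}<\epsilon$, so~\eqref{quasi} is strongly parabolic at $u_0$. Let $[0,T)$ be the maximal interval on which a smooth solution with $\|u_t\|_{C^1}<\epsilon$ exists. Lemma~\ref{decay} with $s=0$ gives $\|u_t\|\leq C\rho$. By Lemma~\ref{higher}, $\frac d{dt}\|u\|_m^2\leq-c_m\|u\|_m^2+C_m\rho^2$, and therefore
\begin{equation}\label{bounds}
\|u_t\|_m^2\leq\|u_0\|_m^2+C_m\rho^2\quad\mbox{for all }m\geq1,\ t<T.
\end{equation}
For $m=k$ this is the estimate in 2. It implies $\|u_t\|_{C^1}\leq\epsilon/2$ if $\rho_0$ is small. If $T$ were finite, \eqref{bounds} and~\eqref{quasi} would extend $u$ smoothly to $t=T$, and local existence would continue it beyond $T$. Hence $T=\infty$.

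By Lemma~\ref{decay}, $u_t$ converges exponentially in $L^2$ and $N_t\to0$. By~\eqref{bounds} and~\eqref{interpol} with $n=2m$, the convergence is exponential in every $W^{m,2}$. This proves 3.

\medskip

{\em Uniqueness.} Let $u$ and $u'$ be solutions in $C^0([0,T],W^{k,2})$ with $\|u_t\|_{C^1}\leq\epsilon$. Both are bounded in $C^2$, so $w=u-u'$ satisfies $\partial_tw=a(u)\nabla^2w+O(|w|+|\nabla w|)$. By~\eqref{garding} and Gronwall's lemma,
\begin{equation}\label{difference}
\|w_t\|\leq e^{Ct}\|w_0\|.
\end{equation}

\medskip

{\em Initial conditions in $W^{k,2}$.} Approximate $u_0$ in $W^{k,2}$ by smooth forms of norm less than $\rho_0$. The corresponding solutions obey 2., so~\eqref{difference} holds for any two of them with a uniform constant. Thus they converge in $L^2$, locally uniformly in $t\geq0$, to a limit $u_t$. For each of them, Lemma~\ref{higher} and~\eqref{interpol} show that $y=\|\cdot\|_m^2$ satisfies $y'\leq C-cy^{1+1/m}$, whence $y\leq C_m(1+t^{-m})$. So the convergence is smooth for $t>0$, and $u$ is a solution which inherits 2., these bounds and the estimate of Lemma~\ref{decay}. Assertion 3.\ follows as before. Finally, Lemma~\ref{higher} gives $\|u_t\|_k^2\leq\|u_0\|_k^2+Ct$ in the limit. Since $u_t\to u_0$ weakly in $W^{k,2}$ as $t\to0$, this forces strong convergence.
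\end{prf}

It remains to undo the gauge. That the diffeomorphisms converge when the DeTurck vector field decays exponentially is familiar from~\cite{lw2}.

\begin{cor}
Let $\Omega_0$ be smooth with $\|\Omega_0-\bO\|_k<\rho_0$. Then the Dirichlet energy flow starting at $\Omega_0$ exists for all times and converges in $C^\infty$ to a torsion--free form.
\end{cor}
\begin{prf}
Let $\tO_t$ be the solution of Theorem~\ref{stability} with $\tO_0=\Omega_0$. Then~\eqref{pullback} defines a solution $\Omega_t=\varphi_t^*\tO_t$ of~\eqref{flow} on $[0,\infty)$, which is the only one by Proposition~\ref{unique}. As $X$ is linear and $X(\tO_\infty)=0$, the vector field $X(\tO_t)$ decays exponentially in every $C^m$. In the time variable $s=t/(1+t)$, the family $\varphi_t$ is generated by $-(1+t)^2X(\tO_t)$. This extends by zero to $s=1$, continuously in every $C^m$. So $\varphi_t$ converges in $C^\infty$ to an orientation preserving diffeomorphism $\varphi_\infty$, and $\Omega_t$ converges to the torsion--free form $\varphi_\infty^*\tO_\infty$.
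\end{prf}

This proves the second theorem of the introduction.

\end{document}
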